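\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\mathbb{E}_{\mathsf b}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Functional networks of systems with delay beyond mean field:\\
a second exponent and a transition at $\gamma=3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linking the elements of a complex system that have nearly equal phases
produces a functional network, from which one hopes to learn about the wiring.
For diffusively delay-coupled elements on a network with degree exponent
$1<\gamma<2$, mean-field theory predicts a functional degree exponent
$(2-\gamma)^{-1}$. We solve this problem rigorously on the configuration
model. We obtain the limiting density of the phases as a single explicit
integral, and from it the distribution of functional degrees among the nodes
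of large structural degree. For narrow thresholds the mean-field exponent is
exact at the lower end of this distribution and fails in its tail, for every
$\gamma$ in this range. The tail is a power law with exponent
$(3-2\gamma)^{-1}$ for $\gamma<3/2$, is exponential for $\gamma=3/2$, and is
absent for $\gamma>3/2$.
\end{abstract}

\maketitle

\section{Introduction}

The coordinated activity of a population of interacting elements is often
easier to measure than the interactions that cause it \cite{physrep}. Such
measurements are summarized in a functional network, whose links join elements
with similar activity \cite{bullmore}. Broad degree distributions have been
reported in functional networks of the brain \cite{brain} and derived in
models of spiking neurons \cite{shkarayev}. This raises the question of what a
functional exponent says about the structure.

Egu\'{\i}luz, P\'erez, Borge-Holthoefer and Arenas \cite{epba} gave an answer
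for diffusive coupling with delay. In their heterogeneous mean-field
approximation the phase of a node of degree $k$ is an affine function of
$1/k$. For $P(k)\sim k^{-\gamma}$ with $\gamma<2$ they deduced a functional
degree $q\sim k^{2-\gamma}$ and a distribution $P(q)\sim q^{-\alpha}$ with
$\alpha=(2-\gamma)^{-1}$, and supported this with simulations. The lag of
highly connected nodes has also been studied in nonlinear and brain models
\cite{ko,moon,petkoski}. The same linear equation for the phases governs
weakly frustrated oscillators \cite{erosion,maiale}, and its solution can be
expanded over neighborhoods of growing radius \cite{unfolding}. To our
knowledge the distribution of the exact phases on a scale-free network has not
been determined, and the mean-field exponent has been neither proved nor
corrected.

Here we determine that distribution for $1<\gamma<2$, with no mean-field
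hypothesis. We prove that the phase of a well-connected node is fixed, up to a
vanishing error, by its degree and by the sum of the inverse degrees of its
neighbors. The fluctuations of this sum contribute a term of order $k^{-1/2}$,
which dominates the mean-field term $k^{-1}$ at the hubs. The main result is
the limit law (\ref{main}) for the functional degrees, with the asymptotic
forms (\ref{low}) and (\ref{high}). It confirms the exponent of
Ref.~\cite{epba} at one end of the distribution and replaces it at the other.

\section{The model}

We consider $N$ identical elements on an undirected network \cite{epba},
\be
\dot\phi_i(t)=\omega+\sum_j a_{ij}\,[\phi_j(t-\tau)-\phi_i(t)],
\qquad \omega,\tau>0 .
\label{model}
\ee
Let $A=(a_{ij})$, let $D$ be the diagonal matrix of the degrees
$k_i=\sum_j a_{ij}$, and let $L=D-A$. We write $M=\sum_i k_i$,
$\mu=\langle k\rangle=M/N$ and $\pi_i=k_i/M$. On a connected network the locked
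solution $\phi_i=\Omega t+\theta_i$ is unique up to a common shift, and
satisfies
\be
\Omega=\frac{\omega}{1+\mu\tau},\qquad (L\theta)_i=\Omega\tau\,(\mu-k_i).
\ee
The functional network joins $i\neq j$ when $|\theta_i-\theta_j|\le\Delta$.
Its degrees are denoted by $q_i$, and $\delta=\Delta/(\Omega\tau)$ is the
dimensionless threshold.

Set $u=\theta/(\Omega\tau)$, with the shift fixed by $\sum_i k_iu_i=0$. Then
$Lu=Df$, where $f_i=\mu/k_i-1$. The vector $v=u-f$ obeys
\be
Dv=Au,\qquad Lv=Af,\qquad \sum_i k_iv_i=0 .
\label{v}
\ee
We use $y_i=u_i+1$ as the phase variable. The first identity in
Eq.~(\ref{v}) gives the exact decomposition $y_i=\hat y_i+R_i$, with
\be
\hat y_i=\frac{\mu+(Af)_i}{k_i}=\frac{\mu}{k_i}(1+S_i)-1,\qquad
S_i=\sum_j\frac{a_{ij}}{k_j},\qquad R_i=\frac{(Av)_i}{k_i}.
\label{dec}
\ee
Here $\hat y$ is the first-neighbor truncation of the expansion of
Ref.~\cite{unfolding}. Dropping $R_i$ and also replacing $S_i$ by $k_i/\mu$
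gives the mean-field law $y_i=\mu/k_i$. In the rest of this section we bound
$R_i$. It is the second step that turns out to fail.

\subsection{Random networks}

We use the configuration model: node $i$ carries $k_i$ stubs, and the $M$
stubs are paired uniformly at random. Repeated links are counted with
multiplicity, and a loop adds $2$ to $a_{ii}$. In this section the degrees are
arbitrary subject to $3\le k_i\le\sqrt N$, the upper bound being the usual
cutoff for uncorrelated networks \cite{ucm}, and $\mu$ is large. The letter
$C$ denotes constants, independent of $N$, that may change from line to line.
We write $\E[X;\G]$ for the expectation of $X$ restricted to an event $\G$,
and we use the dual norms
\[
\|x\|^2=\sum_j k_jx_j^2,\qquad \|x\|_*^2=\sum_j x_j^2/k_j .
\]

First we need a spectral gap. The counting argument is standard \cite{gms},
and we give it to keep track of the failure probability. Take a set of nodes
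with $V\le M/2$ stubs, and reveal their partners one at a time. After $r$
steps, the next partner is inside the set with probability at most
$(V-r-1)/(M-2r-1)\le V/M$. If fewer than $V/100$ links leave the set, at least
$0.495V$ steps stay inside, and the positions of the other steps can be chosen
in at most $(100e)^{V/100}$ ways. This has probability at most
\[
(100e)^{V/100}(V/M)^{0.495V}\le (V/M)^{0.4V}.
\]
The set has at most $V/3$ nodes. There are therefore at most $(3eN/V)^{V/3}$
such sets if $V\le3N$, and at most $2^N\le2^{V/3}$ otherwise. The probability
that some set expands this poorly is at most
\[
\sum_{V\ge3}(3e/\mu)^{V/3}+\sum_{V>3N}2^{-V/15}\le C/\mu .
\]
Cheeger's inequality \cite{sj} states that if at least $\Phi V$ links leave
every set with $V\le M/2$ stubs, then $x^TLx\ge\frac12\Phi^2\|x\|^2$ whenever
$\sum_j k_jx_j=0$. Since $x^TLx\le\|x\|\,\|Lx\|_*$, there is an event $\G$ of
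probability at least $1-C/\mu$ on which the network is connected and
\be
\|x\|\le C\|Lx\|_*\qquad\text{whenever }\sum_j k_jx_j=0 .
\label{gap}
\ee

Next we need some moments. The partner of a stub is uniform among the other
stubs. Two given stubs are paired together with probability $1/(M-1)$, and
with any given ordered pair of other stubs with probability $1/[(M-1)(M-3)]$.
Give each stub the value $f_j$ of its node. These values sum to zero, and
their squares sum to $\|f\|^2\le M\mu$. The quantity $(Af)_i$ is the sum of
the values at the partners of the $k_i$ stubs of $i$. In its square, each
diagonal term has mean at most $C\mu$. Each cross term has mean at most
$f_i^2/(M-1)+4f_i^2/[(M-1)(M-3)]$. As $k_i^2f_i^2\le N$,
\be
\E\,(Af)_i^2\le Ck_i\mu .
\label{Af}
\ee
For $W_i=\sum_j a_{ij}^2/k_j$ the same probabilities give
$\E W_i\le C(k_i/\mu+k_i^2/M)\le Ck_i/\mu$. Also $S_i\le W_i\le k_i$, because
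$a_{ij}$ is an integer between $0$ and $k_j$. Hence $J=\sum_j W_ju_j^2$
satisfies $J\le2\sum_jW_jf_j^2+2\|v\|^2$. On $\G$ we have
$\|v\|\le C\|Af\|_*$, by Eqs.~(\ref{v}) and (\ref{gap}). Together with
$\|u\|\le\|f\|+\|v\|$, these bounds give
\be
\E\big[\,\|v\|^2+J+\|u\|^2/\mu\,;\G\big]\le CM .
\label{energy}
\ee

\subsection{Rewiring one node}

The remainder $R_i$ is the average of $v$ over the neighbors of $i$, but $v$
itself depends on which nodes those are. We remove this dependence by
resampling the neighbors with switchings, an idea used for random regular
graphs by Bauerschmidt, Knowles and Yau \cite{bky}.

Let $\sigma$ be the pairing, let $\mathsf a_1,\dots,\mathsf a_k$ be the
$k=k_i$ stubs of $i$, and draw $\mathsf b_1,\dots,\mathsf b_k$ independently
and uniformly from all stubs. Let $\mathcal D$ be the event that the $4k$
stubs $\mathsf a_r,\sigma\mathsf a_r,\mathsf b_r,\sigma\mathsf b_r$ are
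distinct. A union bound gives
\be
\Pr(\mathcal D^c)\le Ck^2/M\le C/\mu .
\label{coll}
\ee
On $\mathcal D$ we replace the pairs $\{\mathsf a_r,\sigma\mathsf a_r\}$,
$\{\mathsf b_r,\sigma\mathsf b_r\}$ by $\{\mathsf a_r,\mathsf b_r\}$,
$\{\sigma\mathsf a_r,\sigma\mathsf b_r\}$ for every $r$, and put
$\tilde{\mathsf b}_r=\sigma\mathsf a_r$. Outside $\mathcal D$ we change
nothing. The map $(\sigma,\mathsf b)\mapsto(\tilde\sigma,\tilde{\mathsf b})$
is an involution, so the new pairing $\tilde\sigma$ is again uniform. Tildes
will mark quantities of the new network.

Let $l_r$, $j_r$ and $j'_r$ be the nodes that carry $\sigma\mathsf a_r$,
$\mathsf b_r$ and $\sigma\mathsf b_r$, and let $e_j$ be the coordinate
vectors. For fixed $\sigma$, the pairs $(j_r,j'_r)$ are independent, uniformly
chosen oriented links. We denote the average over them by $\Eb$. Suppose that
$\mathcal D$ holds and both networks are connected. Since
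$\tilde L\tilde u=Lu$,
\be
\tilde L(\tilde v-v)=(\tilde A-A)u=\sum_{r=1}^kX_r,\qquad
X_r=(u_{j_r}-u_{l_r})(e_i-e_{j'_r})+(u_i-u_{j'_r})(e_{j_r}-e_{l_r}).
\label{X}
\ee
We define $X_r$ by the same formula outside $\mathcal D$. By independence,
\be
Z_i:=\Eb\Big\|\sum_rX_r\Big\|_*^2\le
\Big\|\sum_r\Eb X_r\Big\|_*^2+\sum_r\Eb\|X_r\|_*^2 .
\label{Z}
\ee

For the first term we use $\Eb u_{j_r}=0$, $\Eb e_{j_r}=\pi$ and
$\Eb[u_{j_r}e_{j'_r}]=Au/M=Dv/M$, and the same identities with $j_r$ and
$j'_r$ exchanged. They give
\[
\sum_r\Eb X_r=-k_iv_i(e_i-\pi)-u_i(Ae_i-k_i\pi)-2\pi_iDv .
\]
Now $\|e_i-\pi\|_*^2=1/k_i-1/M$ and $\|Ae_i-k_i\pi\|_*^2=W_i-k_i^2/M$. The
first term of Eq.~(\ref{Z}) is thus at most
$3(k_iv_i^2+W_iu_i^2+4\pi_i^2\|v\|^2)$, and its sum over $i$ is at most
$15\|v\|^2+3J$.

For the second term, omitting the index $r$,
\[
\|X\|_*^2\le4(u_j^2+u_l^2)\Big(\frac1{k_i}+\frac1{k_{j'}}\Big)
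+4(u_i^2+u_{j'}^2)\Big(\frac1{k_j}+\frac1{k_l}\Big).
\]
Summing over $i$ and $r$ makes $(i,l)$ run over all oriented links, while
$\Eb$ averages over $(j,j')$. Four of the eight products involve the two ends
of one link, and each gives $\sum_jS_ju_j^2\le J$. The other four involve both
links, and each gives $\|u\|^2/\mu$. By Eq.~(\ref{energy}),
\be
\sum_i\E[Z_i;\G]\le CM .
\label{sumZ}
\ee

On the event $\mathcal E=\mathcal D\cap\G\cap\tilde\G$ we have
$k\tilde R_i=\sum_r\tilde v_{j_r}$. Equations (\ref{gap}) and (\ref{X}) then
give
\[
k|\tilde R_i|\le\Big|\sum_rv_{j_r}\Big|
+C\Big\|\sum_re_{j_r}\Big\|_*\Big\|\sum_rX_r\Big\|_* .
\]
Here $\Eb(\sum_rv_{j_r})^2=k\|v\|^2/M$ and
$\Eb\|\sum_re_{j_r}\|_*^2=k/\mu+k(k-1)/M\le2k/\mu$. The Cauchy--Schwarz
inequality yields
\[
\E[\,|\tilde R_i|;\mathcal E]\le\frac{B_i}{\sqrt{k_i}},\qquad
B_i=C\Big(1+\sqrt{\E[Z_i;\G]/\mu}\Big).
\]
Finally, $\Pr(\mathcal E^c)\le C/\mu$, and $\tilde R_i$ has the same law as
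$R_i$. Thus, by Eq.~(\ref{sumZ}), \emph{for every degree sequence with
$3\le k_i\le\sqrt N$ and every $t>0$,}
\be
\Pr(|R_i|>t)\le\frac{B_i}{t\sqrt{k_i}}+\frac C\mu,
\qquad\text{where}\quad\sum_iB_i^2\le CN .
\label{rem}
\ee
A disconnected network is counted here as having $R_i=\infty$.

\section{Beyond the heterogeneous mean field approach}

We now fix $1<\gamma<2$ and an integer $m\ge3$, and normalize
$P(k)=ck^{-\gamma}$ on the integers $k\ge m$. The degrees lie in $[m,K]$,
where $K\le\sqrt N$ and $K\to\infty$ at any rate. The number of nodes of
degree $k$ is
\be
N_k=NP(k)\,[1+O(K^{-\lambda})]\qquad\text{uniformly in }m\le k\le K,
\label{deg}
\ee
for some $\lambda>0$. Rounding the truncated power law gives such a sequence,
since $NP(K)\ge cK^{2-\gamma}$. The mean degree $\mu$ is of order
$K^{2-\gamma}$, so $1\ll\mu\ll K$. We define
\be
n=cN\mu^{1-\gamma},\qquad \kappa=\sum_{k\ge m}\frac{P(k)}{k}.
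\ee
Asymptotically there are $n\,s^{-\gamma}ds$ nodes with $k/\mu$ between $s$ and
$s+ds$. From here on, constants may depend on $\gamma$, $m$ and the constants
in Eq.~(\ref{deg}), and $\simeq$ means that the ratio of the two sides tends
to one.

\subsection{The density of phases}

A node of degree $s\mu$ has on average about $s\,lP(l)$ neighbors of degree
$l$. This number stays finite as $N$ grows, so $S_i$ does not concentrate. We
therefore introduce independent Poisson variables $\Pi_l(s)$ with means
$s\,lP(l)$, and set
\be
S(s)=\sum_{l\ge m}\frac{\Pi_l(s)}{l},\qquad
Y_s=\frac{1+S(s)}{s}-1,\qquad
F(y)=\int_0^\infty s^{-\gamma}\Pr(Y_s\le y)\,ds .
\label{Y}
\ee
The process $S(s)$ has mean $s$, variance $\kappa s$ and Laplace transform
\[
\E e^{-zS(s)}=e^{-s\Lambda(z)},\qquad
\Lambda(z)=\sum_{l\ge m}lP(l)\,(1-e^{-z/l}).
\]
We first compute $F$, and prove in Sec.~\ref{conv} that it describes the
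network.

For $p>\gamma-1$, write
$(1+S)^{-p}=\Gamma(p)^{-1}\int_0^\infty z^{p-1}e^{-z(1+S)}dz$ and integrate
over $s$. All integrands are positive, and we get
\be
\int(1+y)^{-p}\,dF(y)=\frac{\Gamma(p+1-\gamma)}{\Gamma(p)}
\int_0^\infty z^{p-1}e^{-z}\Lambda(z)^{\gamma-1-p}\,dz .
\label{mellin}
\ee
This is finite because $\Lambda(z)\simeq z$ at the origin. Kendall's identity
for first-passage times \cite{kendall} suggests the density
\be
\rho(y)=\frac1{\Gamma(\gamma-1)}\int_0^\infty
e^{-z}\,\big[(1+y)z-\Lambda(z)\big]_+^{\gamma-2}\,dz ,
\label{rho}
\ee
where a power of $[x]_+$ is zero for $x\le0$. To verify it, multiply by
$(1+y)^{-p}$ and integrate first over $y$, substituting
$1+y=(1+t)\Lambda(z)/z$. The beta integral
\[
\int_0^\infty t^{\gamma-2}(1+t)^{-p}\,dt
=\frac{\Gamma(\gamma-1)\Gamma(p+1-\gamma)}{\Gamma(p)}
\]
reproduces the right side of Eq.~(\ref{mellin}). A Mellin transform that is
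finite on an interval determines the measure, so $dF=\rho\,dy$.

To read off the shape of $\rho$, consider
\[
h(z)=1-\frac{\Lambda(z)}z=\sum_lP(l)\int_0^1(1-e^{-zt/l})\,dt .
\]
This smooth function increases from $0$ to $1$, with $h'(0)=\kappa/2$ and
$h'(z)\ge(1+z)^{-2}/C$. Changing variable to $t=h(z)$ in Eq.~(\ref{rho}) gives
\be
\rho(y)=\int_0^1\chi(t)\,t^{\gamma-2}\,[y+t]_+^{\gamma-2}\,dt,\qquad
\chi(h(z))=\frac{[z/h(z)]^{\gamma-2}e^{-z}}{\Gamma(\gamma-1)\,h'(z)} .
\label{mix}
\ee
Extended by zero to $t\ge1$, the function $\chi$ is continuous on
$[0,\infty)$, and $\chi(0)=(2/\kappa)^{\gamma-1}/\Gamma(\gamma-1)$. Moreover
$\chi(t)t^{\gamma-2}$ is a probability density, being the image of a gamma
density. So $\rho$ is a mixture of shifted copies of $[y]_+^{\gamma-2}$, the
density given by the mean-field law $y=1/s$. In particular $\rho=0$ for
$y\le-1$, and
\be
\rho(y)\simeq y^{\gamma-2}\quad(y\to\infty),\qquad
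|F(y)-F(y')|\le\frac{|y-y'|^{\gamma-1}}{\gamma-1}.
\label{holder}
\ee
With $y_-=\max(-y,0)$, a shift of $t$ turns Eq.~(\ref{mix}) into
\[
\rho(y)=\int_0^1\chi(t+y_-)\,[t(t+|y|)]^{\gamma-2}\,dt .
\]
By dominated convergence $\rho$ is continuous away from $0$, and also at $0$
if $\gamma>3/2$. For $\gamma<3/2$ we rescale $t$ by $|y|$ and use the beta
integral with $p=2-\gamma$. For $\gamma=3/2$ we use
$\int_0^{t_0}[t(t+|y|)]^{-1/2}dt\simeq\ln(1/|y|)$, valid for every fixed
$t_0>0$. As $y\to0$ from either side,
\be
\rho(y)\simeq
\begin{cases}
\rho_*|y|^{2\gamma-3}, & \gamma<3/2,\\[2pt]
\sqrt{2/(\pi\kappa)}\;\ln(1/|y|), & \gamma=3/2,\\[2pt]
\rho(0)<\infty, & \gamma>3/2,
\end{cases}
\qquad
\rho_*=\Big(\frac2\kappa\Big)^{\gamma-1}
\frac{\Gamma(3-2\gamma)}{\Gamma(2-\gamma)} .
\label{sing}
\ee

\subsection{Convergence of the phases}
\label{conv}

Let $F_N(y)=n^{-1}\#\{i:y_i\le y\}$, and define $\hat F_N$ in the same way
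from $\hat y$. Put $\varepsilon=\mu^{-\zeta}$ and
$\eta=\varepsilon^{1/(\gamma-1)}$. By Eq.~(\ref{holder}), a shift by $\eta$
changes $F$ by $O(\varepsilon)$. We call a quantity \emph{negligible} if it is
at most $C\varepsilon^{-C}\mu^{-1/C}$, with $C$ independent of $\zeta$.
Negative powers of $K$, $n$, $K/\mu$ and $N/\mu$ are negligible. Only finitely
many such bounds occur below, and we fix $\zeta>0$ so small that all of them
are $o(\varepsilon^3\eta)$.

\emph{(i) The remainder.} Call $i$ \emph{exceptional} if
$|R_i|>\frac14\varepsilon\eta\,(1+\mu/k_i)$. Equation (\ref{deg}) gives
$\sum_ik_i/(k_i+\mu)^2\le CN\mu^{-\gamma}$. By Eq.~(\ref{rem}) and the
Cauchy--Schwarz inequality,
\be
\frac1n\,\E\,\#\{\text{exceptional nodes}\}
\le\frac{4}{n\varepsilon\eta}\sum_i\frac{B_i\sqrt{k_i}}{k_i+\mu}
+\frac{CN}{n\mu}\le\frac{C\mu^{\gamma/2-1}}{\varepsilon\eta}.
\label{exc}
\ee
This is negligible because $\gamma<2$. With probability tending to one there
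are thus at most $\varepsilon n$ exceptional nodes. Since
$\hat y_i+2\ge1+\mu/k_i$, every other node obeys
\be
|y_i-\hat y_i|\le\tfrac14\varepsilon\eta\,(\hat y_i+2).
\label{rel}
\ee
The right side is at most $\eta$ if $y_i$ or $\hat y_i$ is at most
$1/\varepsilon$. Hence
$\hat F_N(y-\eta)-\varepsilon\le F_N(y)\le\hat F_N(y+\eta)+\varepsilon$ for
all $y\le1/\varepsilon$.

\emph{(ii) The mean.} Take $y\le2/\varepsilon$. Nodes with
$k_i<\varepsilon\mu/3$ do not contribute to $\hat F_N(y)$, and those with
$k_i>\mu/\eta$ contribute $O(\varepsilon)$. The same holds for the
corresponding ranges of $s$ in Eq.~(\ref{Y}). We may therefore restrict
$\hat F_N$ to the remaining nodes, of which there are $O(n/\varepsilon)$. Note
that $\mu/\eta<K$.

Let $i$ be one of them, with degree $k$, and let $k\le s\mu\le k+1$. By the
rewiring construction, its neighbors can be coupled to $k$ independent draws
from $\pi$. The coupling fails with probability at most
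$Ck^2/M\le C\mu/(\eta^2N)$, which is negligible. Each draw contributes $1/\mu$
on average to the sum of inverse degrees. Replacing the number of draws by a
Poisson number of mean $s\mu$ changes that sum by at most $C\sqrt k/\mu$ in
mean absolute value. The numbers of draws of degree $l$ are now independent
Poisson variables with means $s\,lN_l/N$. Coupling them to $\Pi_l(s)$ costs a
further $s\sum_l|N_l/N-P(l)|$. Both errors are negligible, and so is
$\mu/k-1/s$. Therefore
\be
\Pr(|\hat y_i-Y_s|>\eta)\ \text{is negligible.}
\label{couple}
\ee
Also $N_k/n=\int_{k/\mu}^{(k+1)/\mu}s^{-\gamma}ds$ up to a negligible relative
error. Summing over $k$ and using Eq.~(\ref{holder}), we obtain
$\E\hat F_N(y)=F(y)+O(\varepsilon)$.

\emph{(iii) The fluctuations.} The rewiring and the bound (\ref{coll}) apply
equally to the stubs of two nodes together. For two distinct remaining nodes,
the events $\hat y_i\le y$ and $\hat y_j\le y$ thus have negligible
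covariance. The diagonal terms add $O(1/(n\varepsilon))$, so the variance of
the restricted $\hat F_N(y)$ is negligible. We apply Chebyshev's inequality
with tolerance $\varepsilon$ at the $O(1/(\varepsilon\eta))$ points of a grid
of mesh $\eta$ in $[-1,2/\varepsilon]$. Monotonicity and Eq.~(\ref{holder})
cover the points in between, and $\hat F_N=F=0$ below $-1$.

Combining the three steps, \emph{with probability tending to one the exact
phases satisfy}
\be
\sup_{y\le1/\varepsilon}\,|F_N(y)-F(y)|\le C\varepsilon,
\qquad \varepsilon=\mu^{-\zeta}.
\label{law}
\ee

\subsection{Functional degrees}
\label{func}

The functional network is a geometric graph on the line, so its degrees follow
from the density of its points \cite{hbp}. By Eq.~(\ref{law}), simultaneously
for all $y_i\le1/(2\varepsilon)$ and $\delta\le1/(2\varepsilon)$,
\be
q_i=n\,[F(y_i+\delta)-F(y_i-\delta)+O(\varepsilon)] .
\label{q}
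\ee
Equation (\ref{mix}) places $(\gamma-1)F(y)$ between $[y]_+^{\gamma-1}$ and
$[y+1]_+^{\gamma-1}$. A wide threshold, $\delta\gg1$, does not resolve this
shift and returns the mean-field count to leading order. The case of interest
is a narrow threshold, for which mean field predicts a power law over an
unbounded range of $q/(\delta n)$. We take
\be
\varepsilon\ll\delta\ll1,\qquad \varepsilon\mu\ll k_0\ll\mu ,
\label{regime}
\ee
and count the nodes with $k_i\ge k_0$. They form the whole upper part of the
structural distribution, and carry all but a vanishing fraction of the stubs.
Section \ref{lowdeg} shows that some lower cutoff is necessary. The degrees
$q_i$ are always those of the full functional network. Define
\be
Q(x)=\int_{\{y:\,\rho(y)>x\}}\rho(y)\,dy .
\ee

Fix $x>0$ and $0<t<x/2$. Since $\rho$ is uniformly continuous on
$|y|\ge t/2$, Eq.~(\ref{q}) gives $|q_i/(2\delta n)-\rho(y_i)|<t$ for large
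$N$, whenever $|y_i|\ge t$ and $y_i\le1/(2\varepsilon)$. At most
$Ct^{\gamma-1}n$ nodes have $|y_i|<t$. The set $\{\rho>x+t\}$ is open, the set
$\{\rho\ge x-t\}$ is compact, and $dF_N$ converges weakly to $dF$ on bounded
intervals. Consider the nodes with $y_i\le1/(2\varepsilon)$ and
$q_i>2\delta nx$. Their number, divided by $n$, lies between $Q(x+t)$ and
$Q(x-2t)$, up to an error $Ct^{\gamma-1}+o(1)$. Letting $t\to0$, it converges
to $Q(x)$ if $Q$ is continuous at $x$.

It remains to replace the condition $y_i\le1/(2\varepsilon)$ by $k_i\ge k_0$.
The nodes just counted have bounded $y_i$. By Eq.~(\ref{rel}) they have
$k_i\ge k_0$ unless they are exceptional. Conversely, a nonexceptional node
with $k_i\ge k_0$ and $y_i>1/(2\varepsilon)$ has
$(Af)_i>k_i/(4\varepsilon)$. By Eq.~(\ref{Af}) the mean number of these is at
most
\[
\sum_{i:\,k_i\ge k_0}\frac{C\varepsilon^2\mu}{k_i}
\le Cn\varepsilon^2(\mu/k_0)^\gamma=o(n).
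\]
Thus, \emph{for $1<\gamma<2$, degrees as in Eq.~(\ref{deg}) and parameters as
in Eq.~(\ref{regime}),}
\be
\frac1n\,\#\{i:\ k_i\ge k_0,\ q_i>2\delta n\,x\}\ \longrightarrow\ Q(x)
\label{main}
\ee
\emph{in probability, at every continuity point $x>0$ of the monotone function
$Q$.}

Both ends of $Q$ are explicit. As $x\to0$, Eq.~(\ref{holder}) shows that the
positive part of $\{\rho>x\}$ extends to $y\simeq x^{-1/(2-\gamma)}$, while
the negative part has bounded mass. Hence
\be
Q(x)\simeq\frac{x^{1-\alpha}}{\gamma-1},\qquad \alpha=\frac1{2-\gamma}
\qquad(x\to0).
\label{low}
\ee
As $Q$ is a cumulative count, this is the law $P(q)\sim q^{-\alpha}$ of
Ref.~\cite{epba}. Mean field predicts Eq.~(\ref{low}) for all $x$. As
$x\to\infty$, however, only a shrinking neighborhood of $y=0$ contributes, and
Eq.~(\ref{sing}) applies. For $\gamma<3/2$ its half-width is
$y_x\simeq(\rho_*/x)^{1/(3-2\gamma)}$, and
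$Q\simeq\rho_*y_x^{2\gamma-2}/(\gamma-1)$. For $\gamma=3/2$ the logarithms of
its width and of its mass are both asymptotic to $-x\sqrt{\pi\kappa/2}$. Thus,
\emph{the tail of the functional degree distribution is}
\be
\begin{aligned}
&Q(x)\simeq\frac{\rho_*^{\alpha'}}{\gamma-1}\,x^{1-\alpha'},\qquad
\alpha'=\frac1{3-2\gamma}, &&\quad 1<\gamma<3/2,\\
&\ln Q(x)\simeq-x\sqrt{\pi\kappa/2}, &&\quad \gamma=3/2,\\
&Q(x)=0\quad\text{for }x\ge\max\rho,\quad\max\rho<\infty,
&&\quad 3/2<\gamma<2 .
\end{aligned}
\label{high}
\ee
Since $\alpha'>\alpha$, the tail is lighter than the mean-field one in all
three cases.

We also obtain the relation between the two degrees of a node. Choose a node
at random with $k_i/\mu$ in a fixed interval $[s_1,s_2]\subset(0,\infty)$.
Equations (\ref{exc}), (\ref{couple}) and (\ref{q}) show that
$(k_i/\mu,\,q_i/(2\delta n))$ converges in law to $(s,\rho(Y_s))$, where $s$
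has density proportional to $s^{-\gamma}$ on that interval. For small $s$ we
have $sY_s\to1$ in probability, which gives the mean-field relation
$\rho(Y_s)\simeq s^{2-\gamma}$. For large $s$, the central limit theorem shows
that $\sqrt{s/\kappa}\,Y_s$ tends in law to a standard Gaussian variable $g$.
For $\gamma<3/2$ it follows that
\be
s^{-(3/2-\gamma)}\rho(Y_s)\ \longrightarrow\
\rho_*\,|\sqrt\kappa\,g|^{2\gamma-3}
\ee
in law. The functional degree of a hub therefore grows as $k^{3/2-\gamma}$,
with a prefactor that remains random. It grows as $\ln(k/\mu)$ for
$\gamma=3/2$, and saturates at $2\delta n\rho(0)$ for $\gamma>3/2$.

\subsection{Nodes of low degree}
\label{lowdeg}

For the nodes of fixed degree, the discreteness of $k$ matters. Let
$k_1=\sqrt{\mu K}$, and let $\mathcal B$ be the set of nodes $j$ with
$k_j<k_1$ or $|y_j|>\varepsilon/2$. The ratio $\mu/k_1$ is negligible, and
$\sum_j\pi_jB_j/\sqrt{k_j}\le C\mu^{-1/2}$. Equations (\ref{dec}), (\ref{Af})
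and (\ref{rem}) then give
\[
\sum_{j:\,k_j\ge k_1}\pi_j\Pr(j\in\mathcal B)
\le\frac{C\mu}{\varepsilon^2k_1}+\frac{C}{\varepsilon\sqrt\mu}\to0 .
\]
We have $\E S_j\le Ck_j/\mu$ for all $j$. For $k_j\ge k_1$, Eq.~(\ref{Af})
also gives $\E S_j^2\le Ck_j^2/\mu^2$. By the Cauchy--Schwarz inequality,
\[
\frac1N\,\E\sum_{j\in\mathcal B}S_j\le C\sum_{j:\,k_j<k_1}\pi_j
+C\Big[\sum_{j:\,k_j\ge k_1}\pi_j\Pr(j\in\mathcal B)\Big]^{1/2}\to0 .
\]
A node of degree $k$ with a neighbor in $\mathcal B$ adds at least $1/k$ to
$\sum_{j\in\mathcal B}S_j$. For fixed $k$ there are thus only $o(N)$ such
nodes. The other nodes of degree $k$ lie within $\varepsilon/2$ of $\mu/k-1$,
because $y_i=\mu/k_i-1+k_i^{-1}\sum_ja_{ij}y_j$. These groups are separated by
distances of order $\mu$, and finitely many of them contain all but an
arbitrarily small fraction of the nodes.

Thus, \emph{for each fixed $k$, with probability tending to one, all but
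$o(N)$ nodes of degree $k$ form a functional clique and have
$q_i=NP(k)+o(N)$.} Over the whole network the limiting law of $q/N$ is
discrete. Either power law can only refer to the nodes of large degree, as in
Eq.~(\ref{main}).

\subsection{Distributed delays}

Finally, let each stub receive its input with its own delay. We take the
delays nonnegative, independent of each other and of the pairing, and
identically distributed with mean $\tau_0>0$ and finite variance. Let $T_i$ be
the total delay at node $i$, and redefine $\tau=\sum_iT_i/M$, which tends to
$\tau_0$ in probability. The locking condition becomes
$(Lu)_i=\mu-T_i/\tau$. So $u$ acquires an extra term $\xi$, with
$(L\xi)_i=k_i-T_i/\tau$ and $\sum_ik_i\xi_i=0$.

The value $\tau'=\tau$ minimizes $\sum_i(T_i-\tau'k_i)^2/k_i$, and at
$\tau'=\tau_0$ this sum has mean $O(N)$. By Eq.~(\ref{gap}), $\|\xi\|^2=O(N)$
in probability. The Cauchy--Schwarz inequality gives
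\[
\sum_i\frac{|\xi_i|}{1+\mu/k_i}\le\|\xi\|
\Big[\sum_i\frac{k_i}{(k_i+\mu)^2}\Big]^{1/2}=O(N\mu^{-\gamma/2}).
\]
If $\xi_i$ is included in $R_i$, the number of exceptional nodes therefore
keeps the order found in Eq.~(\ref{exc}). This was the only property of $R_i$
used in Secs.~\ref{conv} and \ref{func}. Thus, \emph{Eqs.~(\ref{law}) and
(\ref{main}) hold for distributed delays, with the same functions $F$ and
$Q$.}

\section{Conclusions}

We have obtained the limiting distribution of the locked phases of
delay-coupled elements on scale-free random networks with $1<\gamma<2$, and
the functional degree distribution that follows from it. The mean-field
exponent $(2-\gamma)^{-1}$ is exact at the lower end of that distribution. The
phase of a hub, however, is set by the random number of its low-degree
neighbors. This changes the tail exponent to $(3-2\gamma)^{-1}$, and moves the
boundary for a scale-free tail from $\gamma=2$ to $\gamma=3/2$.

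The difference matters for inference. Inverting the tail exponent with the
mean-field formula overestimates $\gamma-1$ by exactly a factor of two. A tail
$q^{-2}$, for instance, corresponds to $\gamma=5/4$ and not to $\gamma=3/2$.

Our results are asymptotic. We have not optimized the rate $\zeta$, nor
estimated the size at which the second regime becomes visible in a simulation.
Directed networks, ensembles that forbid repeated links, and exponents
$\gamma\ge2$ are not covered by the proof.

\end{document}
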